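\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{\mathsf{MC}(#1)}
\newcommand{\mce}[1]{\widetilde{\mathsf{MC}}(#1)}
\newcommand{\fd}{\widetilde{d}}
\newcommand{\fh}{\widetilde{h}}
\DeclareMathOperator{\fas}{fas}

\title[Distances between maximal chains]{Distances between maximal chains: reduced words,\\ pseudoline arrangements, and rhombus tilings}
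\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52C30; Secondary: 06A07, 20F55, 52C20, 68Q17}
\keywords{Maximal chains, polygon moves, weak Bruhat order, higher Bruhat orders, pseudoline arrangements, rhombus tilings, flip distance, NP-completeness.}

\begin{document}

\begin{abstract}
We determine the complexity of finding a shortest sequence of polygon moves between two maximal chains in the weak order on the symmetric group.
We show that computing the flip distance between two simple pseudoline arrangements is NP-complete, and that so is computing the number of Coxeter relations needed to transform one reduced word into another.
The first problem is already NP-complete for rhombus tilings with five edge directions, whereas it is known to be solvable in polynomial time for four.
We show further that it is NP-complete to decide whether the flip distance equals the Hamming distance, and that the flip distance is NP-hard to approximate within some constant factor.
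The proofs rest on the fact that the fibres of the map on maximal chains given by deleting a wire are connected by geodesics.
We finally deduce that comparability is NP-complete in the partial orders on equivalence classes of maximal chains studied by Gorsky and Williams.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Maximal chains in the weak order on the symmetric group $\mathfrak{S}_n$ go by many names.
They are the reduced words for the longest element $w_0$, and also the primitive sorting networks.
Up to commutation, they are the simple marked arrangements of $n$ pseudolines \cite{FW01}, the rhombus tilings of a $2n$-gon \cite{Eln97}, and the elements of the two-dimensional higher Bruhat order \cite{MS89}.
In each guise they come with local moves, by which any two of them are connected \cite{Rin57,Tit69}.

This gives two metrics.
The \emph{Coxeter distance} $d(C,C')$ is the least number of commutation and braid relations which transform a reduced word $C$ into a reduced word $C'$.
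The \emph{flip distance} $\fd(C,C')$ is defined in the same way, except that commutations are free.
It counts triangle flips between pseudoline arrangements, or hexagon flips between tilings.
Each metric has an evident lower bound.
For $\fd$ this is the \emph{Hamming distance} $\fh(C,C')$, the number of triples of pseudolines which are oriented differently by $C$ and $C'$.
For $d$ it is the number $h(C,C')$ of rank-two root subsystems which are ordered differently by $C$ and $C'$.

Much of what is known about these metrics concerns the sharpness of the two bounds.
Felsner and Weil proved that $\fd=\fh$ for arrangements with nested inversion sets, and found that equality can fail otherwise \cite{FW00}.
Bodini, Fernique, Rao, and R\'emila, motivated by quasicrystals, proved that $\fd=\fh$ for rhombus tilings with at most four edge directions, and showed with the help of a computer that this fails for five \cite{BFRR11}.
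The bound $h$ underlies the work of Dehornoy and Autord on the Coxeter distance \cite{DA10}, and the results on its diameter due to Reiner and Roichman \cite{RR13} and to Gaetz and Gao \cite{GG22}.

The complexity of computing the distances themselves has, to our knowledge, remained open; see also Remark~\ref{rem:ladder}.
The corresponding problem for triangulations has been shown to be NP-complete for planar point sets \cite{LP15,Pil14}, for simple polygons \cite{AMP15}, and recently, by Dorfer, for convex polygons \cite{Dor26}.
Our first theorem settles the problem for both metrics.

\begin{mainthm}[{Theorem~\ref{thm:np}}]\label{thm:A}
Given two reduced words $C,C'$ for $w_0\in\mathfrak{S}_n$ and an integer $k$, it is NP-complete to decide whether $\fd(C,C')\leqslant k$, and it is NP-complete to decide whether $d(C,C')\leqslant k$.
The flip distance problem is also NP-complete for rhombus tilings of a decagon.
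\end{mainthm}

Tilings of a decagon have five edge directions.
Hence Theorem~\ref{thm:A} and \cite{BFRR11} together locate the exact number of directions at which the problem becomes hard.

One might still hope to recognise the pairs for which the Hamming bound is attained, or to approximate the flip distance arbitrarily well.
Neither is possible in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

\begin{mainthm}[{Theorem~\ref{thm:hamming}}]\label{thm:B}
Given two reduced words $C,C'$ for $w_0\in\mathfrak{S}_n$, it is NP-complete to decide whether $\fd(C,C')=\fh(C,C')$.
The same holds for rhombus tilings of a dodecagon.
\end{mainthm}

\begin{mainthm}[{Theorem~\ref{thm:apx}}]\label{thm:C}
There is a constant $\eta>0$ such that it is NP-hard to approximate the flip distance between two simple pseudoline arrangements within a factor of $1+\eta$.
\end{mainthm}

Our upper bounds are related to a result of Gorsky and Williams \cite{GW25}.
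They show that a quotient of a finite polygonal lattice induces a map on maximal chains whose fibres are connected by polygon moves, and they track these moves by recording the order in which a chain traverses each rank-two subsystem.
We prove a metric analogue of their result on fibres for the map which deletes an arbitrary wire from a wiring diagram: within a fibre, both lower bounds are attained.
Consequently, if a path is made by redrawing one wire at a time, then its length can be read off from the orientations of rank-two subsystems.

We apply this to diagrams made of thin bundles of wires.
The crossing of two wires in a bundle slides along the bundle, like a walker along a track.
Where two bundles meet, a local configuration forces one walker to pass before the other, and disobeying it costs exactly two moves.
The excess $\fd-\fh$ then measures how far a system of precedence constraints is from being acyclic.
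Cycles of precedence constraints are a familiar source of hardness for flip distances, and occur in \cite{Dor26} for instance; the work here lies in realising them with curves which cross at most once.

\subsection*{Organisation of the paper}
In Section~\ref{sect:fibres}, we study the fibres of the deletion map.
In Section~\ref{sect:networks}, we associate a pair of maximal chains to a network of tracks and compute the distance between them.
In Section~\ref{sect:hardness}, we choose suitable networks and prove Theorems~\ref{thm:A},~\ref{thm:B}, and~\ref{thm:C}.
In Section~\ref{sect:orders}, we give consequences for partial orders on maximal chains and for other Coxeter types, and state two problems.

\section{Deletion of wires and maximal chains}\label{sect:fibres}

We begin with the result which provides all of our upper bounds on distances.

\subsection{Background}

\subsubsection{Wiring diagrams}

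We regard a permutation as an ordering of $n$ \emph{wires} from top to bottom, and write $\mc{w}$ for the set of maximal chains of the interval $[e,w]$ in the weak order.
A covering relation exchanges two adjacent wires $a$ and $b$, and we label it by the \emph{crossing} $ab$.
Thus a chain $C\in\mc{w}$ is a reduced word for $w$.
We draw it as a \emph{wiring diagram}, with time running from left to right.
Two wires cross at most once, and whether they cross depends only on $w$.

\subsubsection{Flats and polygon moves}

A \emph{flat} of $w$ is either a \emph{triple} of wires which cross pairwise, or a \emph{pair} of crossings with no wire in common.
These correspond to the rank-two root subsystems all of whose positive roots are inversions of $w$.
A chain performs the crossings of a flat in one of two opposite orders, which we call the \emph{orientation} of the flat.
The orientation of a triple determines, and is determined by, the order in which any one of its wires meets the other two.
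The same is true of the relative height of two of its wires at the moment when one of them crosses the third.
Two crossings which lie in no common flat have the form $ab$, $ac$, where $b$ and $c$ do not cross, and so they occur in the same order in every chain.

A \emph{polygon move} reverses a flat whose crossings are consecutive.
It is a \emph{square move} if the flat is a pair, and a \emph{flip} if the flat is a triple.
These are the commutation and braid relations respectively.
Hence $d(C,C')$ is the least length of a sequence of polygon moves from $C$ to $C'$, and $\fd(C,C')$ is the least number of flips in such a sequence.

A flat \emph{separates} $C$ and $C'$ if they orient it differently.
We write $h(C,C')$ for the number of separating flats and $\fh(C,C')$ for the number of separating triples.
A polygon move changes the orientation of exactly one flat.
Therefore a sequence of moves from $C$ to $C'$ reverses each separating flat an odd number of times, and each other flat an even number of times.
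In particular, $d\geqslant h$ and $\fd\geqslant\fh$.

\subsubsection{Arrangements and tilings}

Divide the wires into $k$ consecutive \emph{blocks} of sizes $n_1,\dots,n_k$.
Let $w(n_1,\dots,n_k)$ be the permutation in which two wires cross if and only if they lie in different blocks.

\begin{fact}[{\cite{Eln97,FW01}}]\label{fact:tilings}
The classes of chains in $\mc{w(n_1,\dots,n_k)}$ under square moves are in bijection with the rhombus tilings of a centrally symmetric convex $2k$-gon with side lengths $n_1,\dots,n_k$.
The classes in $\mc{w_0}$ are in bijection with the simple marked arrangements of $n$ pseudolines.
Under these bijections, flips correspond to hexagon flips and to triangle flips respectively.
\end{fact}

\subsection{Fibres of the deletion map}

Deleting a wire $q$ from a wiring diagram gives a map $C\mapsto C\setminus q$ on maximal chains.
To study its fibres, we use the following standard observation.

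\begin{lemma}\label{lem:oneflat}
If exactly one flat separates $C,C'\in\mc{w}$, then $C$ and $C'$ are related by a polygon move.
\end{lemma}
\begin{proof}
The two chains order any two crossings in the same way, unless both belong to the separating flat.
If a crossing outside this flat lay between two of its crossings in $C$, then those two would occur in the same order in $C'$.
So the crossings of the flat are consecutive.
\end{proof}

The next result is analogous to the connectedness of fibres in \cite[Section~2]{GW25}.
For an outermost wire, a statement of this kind is used in \cite{RR13}.
We need it for every wire and every permutation.

\begin{proposition}\label{prop:fibres}
Let $C,C'\in\mc{w}$ and suppose that $C\setminus q=C'\setminus q$ for some wire $q$.
Then there is a sequence of polygon moves from $C$ to $C'$ which reverses each separating flat once and reverses no other flat.
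\end{proposition}
\begin{proof}
Let $C\setminus q$ be $x_0\lessdot x_1\lessdot\dots\lessdot x_m$, with crossings $Y_1,\dots,Y_m$.
For a chain in the fibre, let $A_j$ be the set of wires above $q$ when $Y_j$ is performed, and let $A_0$ and $A_{m+1}$ be the sets of wires above $q$ at the beginning and at the end.
Then
\begin{enumerate}
\item[(a)] $A_j$ and $A_{j+1}$ are top segments of $x_j$, for $0\leqslant j\leqslant m$;
\item[(b)] for each wire $v$, the truth value of $v\in A_j$ changes at most once as $j$ increases.
\end{enumerate}
Conversely, every such sequence with the given $A_0$ and $A_{m+1}$ comes from a unique chain in the fibre.
Call the wires in $A_{m+1}\setminus A_0$ \emph{rising} and those in $A_0\setminus A_{m+1}$ \emph{falling}.
These are the wires which cross $q$.

For $1\leqslant j\leqslant m$, a \emph{$j$-unit} is either the set of the two wires of $Y_j$, or a single other wire of $C\setminus q$.
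The set $A_j$ is a union of $j$-units.
The flats involving $q$ correspond to the $j$-units, for varying $j$, whose wires cross $q$, and the orientation of such a flat records whether the unit lies in $A_j$.
The flats not involving $q$ have the same orientation throughout the fibre.

Let $(A_j)$ and $(A'_j)$ be the sequences of $C$ and $C'$.
The sequence $(A_j\cap A'_j)$ also satisfies (a) and (b).
By passing through the corresponding chain, we reduce to the case where $A_j\subseteq A'_j$ for all $j$.
Let $D$ be the set of $j$ with $A_j\neq A'_j$, and suppose that it is non-empty.
For $j\in D$, let $B_j$ be the highest $j$-unit outside $A_j$.
Then $B_j\subseteq A'_j\setminus A_j$, so each of its wires is rising or falling.
By Lemma~\ref{lem:oneflat} and induction, it suffices to find $j\in D$ such that adding $B_j$ to $A_j$ preserves (a) and (b).

Condition (a) is always preserved.
Condition (b) can only fail if $B_j$ contains a rising wire not in $A_{j+1}$, in which case we say that $j$ \emph{points right}, or a falling wire not in $A_{j-1}$, in which case $j$ \emph{points left}.
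By (b) for $(A'_j)$, we have $j+1\in D$ in the first case and $j-1\in D$ in the second.
Suppose for contradiction that every element of $D$ points somewhere.
The least element of $D$ points right, and moving right from it we find $j$ such that $j$ points right and $j+1$ points left.

Thus there are a rising wire $v\in B_j$ and a falling wire $v'\in B_{j+1}$, both outside $A_j\cup A_{j+1}$.
Let $z$ be the highest wire of $x_j$ outside $A_j\cup A_{j+1}$.
Since $z$ is weakly above $v$ and $z\notin A_j$, we have $z\in B_j$.
Either $z=v$, or $z$ has just passed above $v$ at $Y_j$ and so started below $v$.
In both cases $z$ started below $q$.
In the same way $z\in B_{j+1}$, and either $z=v'$, or $z$ is about to pass below $v'$ at $Y_{j+1}$ and so started above $v'$.
In both cases $z$ started above $q$, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor:inNP}
The problems of deciding whether $d(C,C')\leqslant k$ and whether $\fd(C,C')\leqslant k$ lie in NP.
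\end{corollary}
\begin{proof}
By Proposition~\ref{prop:fibres}, we can redraw the top wire so that its crossings come last, using at most one move for each flat involving it.
By induction, every chain can be brought to a normal form using at most one move per flat.
Hence $\fd\leqslant d\leqslant n^4$.
Two chains which are related by square moves are related by $O(n^4)$ of them, so optimal sequences of polynomial length exist for both metrics.
\end{proof}

\section{Maximal chains from networks}\label{sect:networks}

In this section, we construct pairs of maximal chains whose distance is governed by a system of precedence constraints.

\subsection{Networks and their wiring diagrams}

\begin{definition}
A \emph{network} consists of the following data.
\begin{enumerate}
\item Finitely many \emph{tracks}, which are graphs of piecewise linear functions of time.
Two tracks meet at most once, and cross if they meet.
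Such a point is an \emph{intersection}.
Each intersection lies on only two tracks, both of which are straight near it.
\item For each track, a \emph{direction}, left or right, and a \emph{walker}, called \emph{inner}.
Some tracks, called \emph{double}, have a second walker, called \emph{outer}.
The other tracks are \emph{single}.
No two double tracks meet.
\item A set of intersections called \emph{junctions}.
At each junction, a walker of one track is chosen as the \emph{source}, and a walker of the other track is chosen as the \emph{target}.
\end{enumerate}
\end{definition}

A \emph{state} $c$ assigns to each walker $q$ a time $c_q$, its \emph{position}.
The positions are distinct from each other and from the times of the intersections.
The words ``ahead'' and ``behind'' refer to the direction of the track concerned.
We say that $q$ is \emph{high} at the times ahead of $c_q$, and \emph{low} at the times behind $c_q$.
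We fix an \emph{initial state} $c^0$ in which the numbers $|c^0_q|$ are large and distinct, and every walker has all intersections ahead of it.
The \emph{final state} is $c^1:=-c^0$.

We now fix an integer $M\geqslant 0$ and construct a wiring diagram $C(c)$ in three steps.

\smallskip
\emph{Bundles.}
Replace each track by a narrow \emph{bundle}, which consists of a wire called the \emph{rail} and one wire for each of its walkers.
We use the same letter for a walker and its wire.
At each time, the wires of the bundle are ordered from top to bottom according to the list
\[
\text{high outer},\quad\text{high inner},\quad\text{rail},\quad\text{low inner},\quad\text{low outer}.
\]
So, at time $c_q$, the wire $q$ crosses the rail, and if $q$ is outer then it also crosses the inner walker.
Any two wires of a bundle therefore cross exactly once.

\smallskip
\emph{Intersections.}
At each intersection, we call one track \emph{first} and the other \emph{second}, and one walker of each track \emph{active}.
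At a junction, the track of the source is first, and the source and target are active.
At any other intersection, the first track is chosen arbitrarily, and the inner walkers are active.
Near the intersection, we draw each wire as the vertical translate of its track by $\varepsilon$ times an \emph{offset}, where $\varepsilon>0$ is infinitesimal.
The first rail has offset $0$ and the second rail has offset $-1$.
The offset of a walker is as follows, depending on whether it is high or low at that time.
\begin{equation}\label{eq:offsets}
\begin{array}{l|rr}
 & \text{high} & \text{low}\\ \hline
\text{source of a junction} & 4 & -8\\
\text{target of a junction} & 8 & -4\\
\text{first active walker, not at a junction} & 4 & -4\\
\text{second active walker, not at a junction} & 8 & -8\\
\text{inactive inner walker} & 2 & -2\\
\text{inactive outer walker} & 12 & -12
\end{array}
\end{equation}
The offsets at an intersection are distinct, and they agree with the order of the wires in each bundle.

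\smallskip
\emph{Gates.}
For each time at which there is a junction, add $M$ further wires, called \emph{gates}.
A gate starts above all of the bundles, drops through all of them at the given time, and then stays below them.
The $M$ gates of a given time drop one after another, and no two gates cross.

\smallskip
Simultaneous crossings with no wire in common are ordered by a fixed rule which depends only on the names of the wires.
The diagrams $C(c)$ are then maximal chains of a single interval $[e,w]$.
We write $C^0:=C(c^0)$ and $C^1:=C(c^1)$.
These can be computed in polynomial time from rational data for the network and from $M$ written in unary.

An \emph{extension} of $(C^0,C^1)$ is a pair of reduced words obtained by attaching a common prefix and a common suffix.
For example, a suitable suffix gives an extension in $\mc{w_0}$.
An extension has the same separating flats as $(C^0,C^1)$, and any sequence of moves from $C^0$ to $C^1$ can be carried out inside it.
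Hence we prove upper bounds for $(C^0,C^1)$ itself, and lower bounds for an arbitrary extension.
From now on we omit the arguments $(C^0,C^1)$ from $d$, $\fd$, $h$, and $\fh$.

\subsection{Upper bounds from schedules}

\begin{definition}
A \emph{schedule} is a sequence of states from $c^0$ to $c^1$ in which each step moves a single walker ahead, and in which the two walkers of each double track change order exactly once.
A schedule \emph{violates} a junction if the target passes the time of the junction before the source does.
\end{definition}

\begin{proposition}\label{prop:upper}
Suppose that there is a schedule which violates $k$ junctions.
\begin{enumerate}
\item If $M\geqslant 1$, then $\fd\leqslant\fh+2Mk$.
\item Suppose that $M=0$, that all tracks are single, that the intersections have distinct times, and that each walker moves in only one step of the schedule.
Then $d\leqslant h+2k$.
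\end{enumerate}
\end{proposition}
\begin{proof}
If two states $c,c'$ differ only in the position of $q$, then $C(c)\setminus q=C(c')\setminus q$.
By Proposition~\ref{prop:fibres}, it therefore suffices to count the changes of orientation of each flat along the schedule.
A flat which changes at most once contributes exactly as much as it does to $h$ or $\fh$.

Note that, at any fixed time, each walker turns from high to low exactly once during the schedule.
So an orientation which depends only on whether one walker is high at a fixed time changes at most once.
If it depends in this way on two walkers, then it changes at most twice, and hence exactly once if the flat is separating.

We first consider triples containing no gate.
Three wires from different bundles are oriented as their tracks are.
If exactly two of the wires lie in one bundle, then the orientation is given by their order at the intersection with the third wire, which depends on one walker.
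The three wires of a double track change orientation precisely when its two walkers change order.
So each of these triples changes at most once.

(1) Every other triple consists of a gate and two wires from the bundles, and its orientation is the order of these two wires at the time of the gate.
It can change more than once only if both wires are walkers, and either they belong to one track or their tracks meet at that time.
Two walkers of one track have opposite orders when both are high and when both are low.
By~\eqref{eq:offsets}, the same is true of two walkers whose tracks meet, unless they are the source and target of a junction.
Finally, the source is above the target precisely when the source is high and the target is low.
So this triple changes twice if the junction is violated, and otherwise does not change.
There are $M$ such triples for each junction.

(2) It remains to consider pairs.
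Each crossing takes place either at the position of a walker or at an intersection.
Two crossings of the first kind change order exactly once, since each of the two walkers moves once and $c^1=-c^0$.
Crossings of different kinds change order once, and crossings at different intersections never do.

At a single intersection, let $u,v$ be the first and second walkers, with offsets $o_u,o_v$ and rails $p_u,p_v$.
The time at which a first wire crosses a second wire is a fixed non-constant affine function of the difference of their offsets.
So the pair $\{up_v,\,p_uv\}$ is oriented by the sign of $o_u+o_v+1$, and it is separating.
The pair $\{uv,\,p_up_v\}$ is oriented by the sign of $o_u-o_v-1$, and it is separating unless the intersection is a junction.
At a junction, this sign is positive precisely when $u$ is high and $v$ is low.
So the pair changes twice if the junction is violated, and otherwise does not change.
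\end{proof}

\subsection{Lower bounds from precedence constraints}

In this subsection, $(C^0,C^1)$ denotes any extension, and $C$ denotes an arbitrary maximal chain of the same interval.
The bundles need not be narrow in $C$, so we must say what it means there for a walker to be high.

If $M\geqslant 1$, fix $i\in\{1,\dots,M\}$.
Let $J$ be a junction on a track with rail $p$.
The \emph{probe} of this track at $J$ is the $i$-th gate at the time of $J$ if $M\geqslant 1$, and is the rail of the other track through $J$ if $M=0$.
We say that a walker $q$ of the track is \emph{high at $J$} in $C$ if $q$ is above $p$ at the moment when $p$ crosses the probe, and \emph{low at $J$} otherwise.
This is recorded by the orientation of the triple formed by $q$, $p$, and the probe.
In $C^0$ every walker is high at every junction on its track, and in $C^1$ it is low.

Let $J$ have source $u$ and target $v$, with rails $p_u$ and $p_v$.
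If $M\geqslant 1$ and $g$ is the probe, then the \emph{guards} of $J$ are the triples $\{g,u,v\}$ and $\{g,p_u,p_v\}$.
If $M=0$, then the only guard of $J$ is the pair $\{uv,\,p_up_v\}$.
By~\eqref{eq:offsets}, no guard separates $C^0$ and $C^1$.

\begin{lemma}\label{lem:implications}
The following hold in $C$.
\begin{enumerate}
\item Suppose that the guards of a junction $J$ are oriented as in $C^0$.
If the source is high at $J$, then so is the target.
\item Let $J$ and $J'$ be junctions on the track of a walker $q$, with $J'$ ahead of $J$.
Suppose that the rail meets its probes at $J$ and $J'$ in the same order as in $C^0$.
If $q$ is high at $J$, then $q$ is high at $J'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $M\geqslant 1$.
The gate $g$ crosses each wire of each bundle from above.
Write $f\prec f'$ if it crosses $f'$ before $f$.
The guards say that $u\prec v$ and $p_v\prec p_u$.
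If $u$ is high at $J$, then $p_u\prec u$.
Hence $p_v\prec v$, which means that $v$ is high at $J$.

If $M=0$, then the guard says that $v$ is above $u$ at the moment when $p_u$ and $p_v$ cross.
If $u$ is above the two rails at that moment, then so is $v$.

(2) Suppose that the track is directed right.
Then $q$ starts below the rail and crosses it once, and the rail meets the probe at $J$ before the probe at $J'$.
If $q$ is above the rail at the earlier moment, then it is still above at the later one.
The other direction is symmetric.
\end{proof}

\subsection{Distances and feedback arc sets}

For a directed multigraph $H$, we write $\fas(H)$ for the least number of arcs whose removal leaves no directed cycle.
This number is unchanged by subdividing arcs.

We call a network \emph{plain} if all tracks are single and, for each walker, every junction at which it is the source lies ahead of every junction at which it is the target.
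The \emph{digraph} of a plain network has the walkers as vertices, and an arc from source to target for each junction.
For such networks our upper and lower bounds agree.

\begin{theorem}\label{thm:formula}
Consider a plain network with digraph $\Gamma$, and any extension of $(C^0,C^1)$.
\begin{enumerate}
\item If $M\geqslant 1$, then $\fd=\fh+2M\fas(\Gamma)$.
\item If $M=0$, the tracks are lines of slopes $\pm1$, and the intersections have distinct times, then $d=h+2\fas(\Gamma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Remove $\fas(\Gamma)$ arcs from $\Gamma$ so as to leave an acyclic digraph, and move the walkers to their final positions one at a time, in a topological order of this digraph.
This schedule violates only junctions whose arcs were removed.
So Proposition~\ref{prop:upper} gives the upper bounds.

For the lower bounds, take any sequence of polygon moves from $C^0$ to $C^1$.
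If $M\geqslant 1$, fix the index $i$ as above.
Let $J$ be a junction with target $v$.
We say that the following flats \emph{belong to} $J$:
\begin{itemize}
\item the guards of $J$;
\item each set $\{p_v,\pi,\pi'\}$ which is a flat, where $\pi$ is the probe of the track of $v$ at $J$, and $\pi'$ is its probe at a junction with source $v$.
\end{itemize}
None of these flats is separating.
Note that if $\{p_v,\pi,\pi'\}$ is not a flat, then $\pi$ and $\pi'$ do not cross, so $p_v$ meets them in the same order in every chain.

We claim that each of these flats determines $J$, and also $i$ if $M\geqslant 1$.
This is clear for guards, since two tracks meet at most once.
For a flat of the second kind with $M\geqslant 1$, the rail and the two gates determine $i$, the track, and two junctions on it, exactly one of which has target $v$.
If $M=0$, then $\pi$ and $\pi'$ are rails of parallel tracks, so the flat determines which of its wires is $p_v$, and the same argument applies.

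Let $F_i$ be the set of junctions $J$ such that some flat belonging to $J$ is reversed in our sequence.
If $M=0$ there is just one such set, which we call $F_1$.
Suppose that some directed cycle of $\Gamma$ avoids $F_i$.
Then Lemma~\ref{lem:implications} applies all the way round the cycle, in every chain of the sequence.
So in each such chain, either the source and the target are both high at every junction of the cycle, or they are both low at every junction of the cycle.
The first alternative holds in $C^0$ and the second holds in $C^1$.
But the two alternatives differ in the orientations of more than one triple, so that no single move passes from one to the other.
This contradiction shows that $|F_i|\geqslant\fas(\Gamma)$.

A non-separating flat which is reversed at all is reversed at least twice.
If $M\geqslant 1$, then all of the flats above are triples, so the sequence contains at least $\fh+2\sum_{i=1}^M|F_i|$ flips.
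If $M=0$, then it contains at least $h+2|F_1|$ moves.
\end{proof}

\section{Complexity of the distances}\label{sect:hardness}

We now apply the results of the previous section to three families of networks.

\subsection{Background}

A formula in conjunctive normal form is \emph{monotone} if each of its clauses has only positive literals or only negative literals.
We write $\tau(G)$ for the least size of a vertex cover of a graph $G$.

\begin{fact}\label{fact:hard}
The following hold.
\begin{enumerate}
\item \cite{Kar72} It is NP-complete to decide whether $\fas(H)\leqslant k$, given a digraph $H$ and an integer $k$.
\item \cite[Problem~LO2]{GJ79} Satisfiability of monotone formulas is NP-complete.
\item \cite{AK00} For some $\delta>0$, it is NP-hard to approximate $\tau(G)$ within a factor of $1+\delta$ for cubic graphs $G$.
\end{enumerate}
\end{fact}

\subsection{Networks in a grid}

We first show that networks with only two slopes give tilings with few edge directions.

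\begin{lemma}\label{lem:completion}
Suppose that $M\geqslant 1$, that the tracks are lines of slopes $\pm1$, and that there is at least one junction.
If all tracks are single, then some extension of $(C^0,C^1)$ represents two tilings of a decagon.
If there are double tracks, all of slope $+1$, then some extension represents two tilings of a dodecagon.
These extensions can be found in polynomial time.
\end{lemma}
\begin{proof}
Define the \emph{rank} of a wire in a bundle to be its place in that bundle, counted from the bottom, at the far left of the diagram.
We divide the wires into blocks.
The first block consists of the gates.
It is followed by one block for each rank of slope $-1$, and then one block for each rank of slope $+1$, in both cases in decreasing order of rank.
There are five blocks in the first case and six in the second.

Attach a prefix which starts with the wires sorted into these blocks, and which crosses no two wires of the same block.
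This prefix only crosses wires from distinct parallel tracks.
Such wires do not cross in $C^0$ or $C^1$, so the resulting words are reduced.
No two wires of the same block cross in them.
Now attach a suffix which sorts the wires into the same blocks in the opposite order, again without crossings inside a block.
It crosses precisely those wires from different blocks which have not yet crossed, and so Fact~\ref{fact:tilings} applies.
\end{proof}

To describe such networks, we write $t$ for time and $y$ for height, and use the coordinates $\alpha=y-t$ and $\beta=y+t$.
We start with \emph{main tracks} $\alpha=1,\dots,\alpha=N$, directed right.
Take two points on main tracks, with $\beta$-coordinates $b\neq b'$.
A \emph{link} from the first point to the second consists of three new single tracks
\[
\beta=b,\qquad\alpha=a,\qquad\beta=b',
\]
where $a>N$.
The route from the first main track along these three tracks to the second main track changes track four times.
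We make these four intersections into junctions, in each case with the source on the track which the route leaves and the target on the track which it joins.
Each new track is directed along the route.

We take the numbers $a$ of the different links to be distinct integers, all at most some $K$, and we take the numbers $b,b'$ to be distinct multiples of $K$.
Then the intersections have distinct times $(\beta-\alpha)/2$.

\begin{theorem}\label{thm:np}
Deciding whether $\fd(C,C')\leqslant k$ is NP-complete, both for $C,C'\in\mc{w_0}$ and for rhombus tilings of a decagon.
Deciding whether $d(C,C')\leqslant k$ is NP-complete for $C,C'\in\mc{w_0}$.
\end{theorem}
\begin{proof}
The problems lie in NP by Corollary~\ref{cor:inNP}.
Given a digraph $H$ with at least one arc, take a single main track for each vertex.
For each arc $u\to v$, add a link from a point with $\beta>0$ on the track of $u$ to a point with $\beta<0$ on the track of $v$.
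This network is plain, and its digraph is a subdivision of $H$.
By Theorem~\ref{thm:formula}, every extension satisfies
\[
\fd=\fh+2\fas(H)\quad\text{if }M=1,\qquad\qquad d=h+2\fas(H)\quad\text{if }M=0.
\]
The numbers $h$ and $\fh$ can be computed in polynomial time.
The result follows from Fact~\ref{fact:hard}(1) and Lemma~\ref{lem:completion}.
\end{proof}

\begin{example}\label{ex:loop}
If $H$ is a single loop, then the network consists of the four lines bounding a rectangle, directed cyclically, with a junction at each corner.
Each walker has to wait for the previous one.
With $M=1$, we obtain two arrangements of twelve pseudolines such that $\fd=\fh+2$.
\end{example}

\subsection{Equality with the Hamming distance}

For a plain network, $\fd=\fh$ if and only if the digraph is acyclic, which is easy to test.
Double tracks introduce a choice, namely the moment at which one walker overtakes the other.

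\begin{theorem}\label{thm:hamming}
Deciding whether $\fd(C,C')=\fh(C,C')$ is NP-complete, both for $C,C'\in\mc{w_0}$ and for rhombus tilings of a dodecagon.
\end{theorem}

Let $\varphi$ be a monotone formula in which no clause is empty or repeats a variable.
List its clauses with the positive ones first.
For each variable $x$, take a double main track with rail $p_x$ and walkers $a_x$ and $b_x$, named so that $a_x$ is ahead of $b_x$ in $c^0$.
Then $b_x$ is ahead of $a_x$ in $c^1$.

For each occurrence of $x$ in a clause, choose a segment of this track.
We take these segments to be disjoint, and to appear from left to right in the order of the clauses.
The left endpoint of a segment is its \emph{entry} and the right endpoint is its \emph{exit}.
Order the occurrences in each clause cyclically, and add a link from the exit of each one to the entry of the next.
It remains to choose the active walkers of the main tracks, which we do as follows.
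\[
\begin{array}{l|cc}
 & \text{target at the entry} & \text{source at the exit}\\ \hline
\text{positive occurrence of }x & a_x & b_x\\
\text{negative occurrence of }x & b_x & a_x
\end{array}
\]
We take $M=1$ and any extension of $(C^0,C^1)$.
We split the proof of Theorem~\ref{thm:hamming} into two lemmas.

\begin{lemma}\label{lem:sat}
If $\varphi$ is satisfiable, then $\fd=\fh$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:upper}(1), it suffices to find a schedule which violates no junction.
Fix a satisfying assignment.
If $x$ is true, then we let $b_x$ overtake $a_x$ at the very start, before either has reached an intersection.
If $x$ is false, then we postpone the overtaking to the very end.
In between, each main track has a fixed \emph{leader} and a fixed \emph{follower}.
For a satisfied literal, the leader is the source at the exit and the follower is the target at the entry.

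We deal with the clauses in order.
Given a clause, choose a satisfied literal in it, and move the leader of its track to just beyond its segment.
Next, move the three walkers of the link leaving this segment to their final positions, in order.
Then move the leader and the follower of the next literal to just beyond its segment, keeping their order, and continue in this way around the clause.
After the last link, move the follower of the first literal to just beyond its segment, keeping it behind the leader.

At each junction belonging to this clause, the source passes before the target.
Moreover, no walker passes a junction of another clause at which it is active.
When all clauses have been dealt with, move the walkers of the main tracks to their final positions, with the leader moving first.
\end{proof}

\begin{lemma}\label{lem:unsat}
If $\fd=\fh$, then $\varphi$ is satisfiable.
\end{lemma}
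\begin{proof}
Take a sequence of moves from $C^0$ to $C^1$ with $\fh$ flips.
It reverses each separating triple once, and reverses no other triple.
So the hypotheses of Lemma~\ref{lem:implications} hold in every chain of the sequence.
For a walker $q$ and a junction $J$ on its track, let $\theta(q,J)$ be the number of the unique move at which $q$ becomes low at $J$.
Lemma~\ref{lem:implications} gives
\begin{align}
\theta(u,J)&<\theta(v,J) &&\text{if $J$ has source $u$ and target $v$},\label{eq:junction}\\
\theta(q,J)&<\theta(q,J') &&\text{if $J'$ is ahead of $J$}.\label{eq:track}
\end{align}

Consider an occurrence with entry $E$ and exit $X$, where $E$ has target $v$ and $X$ has source $u$.
We call it \emph{open} if $\theta(u,X)<\theta(v,E)$.
By \eqref{eq:junction} and \eqref{eq:track}, the value of $\theta$ increases along each link, from the source at one exit to the target at the next entry.
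It cannot increase all the way round a clause.
Hence every clause has an open occurrence.
It now suffices to show that no variable has both an open positive occurrence and an open negative occurrence, since we can then make all open literals true.

Suppose that $x$ has an open positive occurrence with entry $E$ and exit $X$, and an open negative occurrence with entry $E'$ and exit $X'$.
Since $X'$ is ahead of $E$, we have
\[
\theta(b_x,X)<\theta(a_x,E)<\theta(a_x,X')<\theta(b_x,E').
\]
The track is directed right, so a walker is high at a junction if and only if $p_x$ crosses that walker before it crosses the probe.
In $C^0$, the rail $p_x$ meets $b_x$ before $a_x$.
Just after move $\theta(b_x,X)$, the walker $a_x$ is high at $E$, whereas $b_x$ is low at $E$ by \eqref{eq:track}.
So at this stage $p_x$ meets $a_x$ before $b_x$.
Just after the later move $\theta(a_x,X')$, the walker $b_x$ is high at $E'$ and $a_x$ is low at $E'$.
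So $p_x$ once again meets $b_x$ before $a_x$.
The triple $\{p_x,a_x,b_x\}$ has thus been reversed twice, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hamming}]
Membership of NP follows from Corollary~\ref{cor:inNP}.
Hardness follows from Lemmas~\ref{lem:sat} and~\ref{lem:unsat}, together with Fact~\ref{fact:hard}(2) and Lemma~\ref{lem:completion}.
\end{proof}

\subsection{Approximation}

In the grid networks, the excess $\fd-\fh$ is small in comparison with $\fh$.
To make the two comparable, we place all of the junctions at six times and let $M$ be large.

\begin{theorem}\label{thm:apx}
There is a constant $\eta>0$ such that it is NP-hard to approximate $\fd(C,C')$ within a factor of $1+\eta$ for $C,C'\in\mc{w_0}$.
\end{theorem}
\begin{proof}
Let $G$ be a cubic graph on $N$ vertices, and let $\tau:=\tau(G)$, so that $\tau\geqslant N/2$.
Following Karp \cite{Kar72}, let $H$ be the digraph with an arc $v^-\to v^+$ for each vertex $v$ of $G$, and arcs $u^+\to v^-$ and $v^+\to u^-$ for each edge $uv$.
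Every cycle through $u^+\to v^-$ also uses $u^-\to u^+$, so some optimal feedback arc set consists of arcs of the first kind.
A set of such arcs meets every cycle if and only if it corresponds to a vertex cover.
Hence $\fas(H)=\tau$.

Rename the vertices of $H$ as $1,\dots,2N$.
For each vertex $v$, take the single track $y=100^v$, directed right.
For each arc $u\to v$, take the single track, directed left, given by the line through two points
\[
(r,100^u)\quad\text{and}\quad(s,100^v),\qquad\text{where }r\in\{4,5,6\}\text{ and }s\in\{1,2,3\}.
\]
All in-degrees and out-degrees of $H$ are at most three, so we can choose all of these points to be distinct.
We make them into junctions, with the walker of the arc as target at the first and as source at the second.

We check that no third track passes through a junction.
Suppose that the line above passes through $(t,100^z)$, where $t\in\{1,\dots,6\}$ and $z$ is a vertex.
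Then
\[
(t-s)100^u+(r-t)100^v=(r-s)100^z.
\]
The coefficients have absolute value at most five and $r\neq s$, so $(t,z)$ is $(r,u)$ or $(s,v)$.
If three or more tracks meet at some other point, then we perturb them near that point so as to leave only simple intersections.

We obtain a plain network with $6N$ tracks, whose digraph is a subdivision of $H$.
Take $M=(12N)^3$ and extend to $\mc{w_0}$.
By Theorem~\ref{thm:formula}(1), we have $\fd=\fh+2M\tau$.

There are at most $M$ separating triples which contain no gate.
In a separating triple containing a given gate, the other two wires either form a bundle or belong to two tracks which meet at the time of the gate.
There are at most $3N$ intersections at any one time, so there are at most $6N+4\cdot 3N=18N$ such triples.
There are at most $6M$ gates, and so
\[
\fh\leqslant 109NM\leqslant 218M\tau,\qquad\qquad\fd\leqslant 220M\tau.
\]
If $\fd\leqslant\Delta\leqslant(1+\eta)\fd$, then it follows that $\tau\leqslant(\Delta-\fh)/(2M)\leqslant(1+110\eta)\tau$.
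By Fact~\ref{fact:hard}(3), we may take $\eta=\delta/110$.
\end{proof}

\section{Relation to partial orders on maximal chains}\label{sect:orders}

In this section, we return to the setting of \cite{GW25}.
Let $\mce{w_0}$ be the set of classes of maximal chains under square moves.
Each chain $C\in\mc{w_0}$ determines a partial order $\leqslant_C$ on $\mce{w_0}$, whose covering relations are the flips which take a triple from its orientation in $C$ to the opposite orientation \cite[Section~5]{GW25}.
These are the reoriented higher Bruhat orders of \cite{FW00}.
When $C$ is the lexicographic chain, $\leqslant_C$ is the usual two-dimensional higher Bruhat order, which is given by inclusion of inversion sets \cite[Theorem~1]{FW00}.
Unless $\mathrm{P}=\mathrm{NP}$, there is no efficiently checkable criterion which works for all $C$.

\begin{corollary}
Given $C,C'\in\mc{w_0}$, it is NP-complete to decide whether $[C]\leqslant_C[C']$.
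\end{corollary}
\begin{proof}
We have $[C]\leqslant_C[C']$ if and only if some sequence of moves from $C$ to $C'$ reverses no triple twice.
This is the case if and only if $\fd(C,C')=\fh(C,C')$, so Theorem~\ref{thm:hamming} applies.
\end{proof}

Both metrics make sense for any finite Coxeter group, with $\fd$ counting the moves across polygons which are not squares.

\begin{corollary}
Computing $d$ and computing $\fd$ are NP-hard for reduced words of the longest element in types $B_n$ and $D_n$.
\end{corollary}
\begin{proof}
Let $W$ be of one of these types, and let $W_J\cong\mathfrak{S}_n$ be a standard parabolic subgroup.
Extend the maximal chains of $W_J$ to maximal chains of $W$ by a fixed suffix.
This does not increase distances.
It has a left inverse, induced by the lattice quotient $W\to W_J$, which deletes the edge labels that are not roots of $W_J$.
A rank-two subsystem either lies in the root system of $W_J$, or has at most one positive root in it.
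So the left inverse sends a polygon move to a polygon move of the same size or to no move at all.
Hence the extension preserves both distances, and Theorem~\ref{thm:np} applies.
\end{proof}

\begin{remark}\label{rem:ladder}
Classes of reduced words under square moves are also studied under the name of optimal ladder lotteries, and an efficient algorithm for the length of a shortest reconfiguration sequence is stated in \cite{YHW21}.
As we understand it, that algorithm counts reversed triples, and so computes $\fh$.
The examples in \cite{FW00,BFRR11}, as well as Example~\ref{ex:loop}, show that this number is not in general the flip distance considered here.
\end{remark}

We end with two questions which our methods leave open.
A positive answer to the first would show that the flip distance can be approximated within some constant factor, complementing Theorem~\ref{thm:C}.
The second is the only case lying between \cite{BFRR11} and Theorem~\ref{thm:B}.

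\begin{problem}
\leavevmode
\begin{enumerate}
\item Is there a constant $K$ such that $\fd(C,C')\leqslant K\,\fh(C,C')$ for all $n$ and all $C,C'\in\mc{w_0}$?
\item What is the complexity of deciding whether $\fd=\fh$ for rhombus tilings of a decagon?
\end{enumerate}
\end{problem}

\end{document}
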